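\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cSM}{\mathcal{SM}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Stefan problems with Lipschitz interfaces]
{Lipschitz interfaces and global existence for Stefan problems with variable surface energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-phase Stefan problem with temperature-dependent surface tension and positive surface heat capacity is considered. With kinetic undercooling, a solution is shown to be global and convergent to an equilibrium if and only if its interface stays uniformly Lipschitz and the interface temperature stays in a compact part of the admissible range. No bound on the curvature or on any derivative of the temperature is assumed, and the limit may be a degenerate equilibrium. Without undercooling the same holds if, in addition, the normal velocity stays bounded and the problem stays uniformly well-posed. An example shows that the velocity bound cannot be omitted.
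\end{abstract}
\maketitle

\section{Introduction}

In \cite{PSW}, Pr\"uss, Simonett and Wilke name three ways in which a solution of the Stefan problem with variable surface energy may break down: by loss of regularity, by loss of well-posedness, or by degeneration of the geometry. We show that with kinetic undercooling the first never occurs by itself, and that the geometry has to be controlled only at the Lipschitz level.

\medskip\noindent
{\bf 1.} Let $\Omega\subset\R^n$, $n\ge2$, be a bounded $C^2$-domain. A closed hypersurface $\Gamma(t)=\partial\Omega_1(t)\subset\Omega$ divides it into the phases $\Omega_1(t)$ and $\Omega_2(t)$. We write $\nu$ for the outer normal of $\Omega_1$, $L_\Gamma=-\nabla_\Gamma\nu$, $\cH=\operatorname{tr}L_\Gamma$, and $\jump{v}=v_2-v_1$. Further, $V$ is the normal velocity and $\partial_{t,n}$ the time derivative along normal trajectories. The absolute temperature $u$ and the interface evolve from $(u_0,\Gamma_0)$ according to
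\begin{equation}\label{stefan}
\left\{\begin{aligned}
\kappa\,\partial_tu-\dv(d\nabla u)&=0&&\text{in }\Omega\setminus\Gamma(t),\\
\partial_\nu u&=0&&\text{on }\partial\Omega,\\
\jump{u}=0,\qquad \varphi+\sigma\cH&=\gamma V&&\text{on }\Gamma(t),\\
\kappa_\Gamma\partial_{t,n}u-\dv_\Gamma(d_\Gamma\nabla_\Gamma u)
&=\jump{d\partial_\nu u}-(l+l_\Gamma\cH-\gamma V)V&&\text{on }\Gamma(t).
\end{aligned}\right.
\end{equation}
All coefficients are functions of $u$, and those in the bulk also depend on the phase. The free energies $\psi_i$ and the surface tension $\sigma$ determine $\varphi=\jump{\psi}$, $\lambda=\varphi/\sigma$, and
\begin{align*}
\eta_i&=-\psi_i', & \epsilon_i&=\psi_i+u\eta_i, & \kappa_i&=\epsilon_i', & l&=u\varphi',\\
\eta_\Gamma&=-\sigma', & \epsilon_\Gamma&=\sigma+u\eta_\Gamma, & \kappa_\Gamma&=\epsilon_\Gamma', & l_\Gamma&=u\sigma'.
\end{align*}
Our standing assumptions are those of \cite{PSW}. The temperature ranges in $(0,u_c)$, where $u_c$ is the zero of $\sigma$, the function $\varphi$ has a single zero $u_m\in(0,u_c)$, and
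\[
\psi_i,d_i,d_\Gamma,\sigma,\gamma\in C^3(0,u_c),\qquad
\kappa_i,d_i,\kappa_\Gamma,d_\Gamma,\sigma>0\ \text{ on }(0,u_c).
\]
Either $\gamma>0$ on $(0,u_c)$, or else $\gamma\equiv0$ and $\sigma\in C^4$. In the second case well-posedness depends on the self-adjoint operator
\[
T_\Gamma=\omega_\Gamma(u)-\operatorname{tr}L_\Gamma^2-\Delta_\Gamma,\qquad
\omega_\Gamma(s)=s\sigma(s)\lambda'(s)^2/\kappa_\Gamma(s).
\]

\medskip\noindent
{\bf 2.} Fix $p>n+2$ and a solution with maximal interval of existence $[0,t_*)$. Consider the following conditions, each to hold on $[0,t_*)$ with some constant $M\geq1$.
\begin{itemize}
\item[(N)] $|u(t)|_{W^{2-2/p}_p(\Omega\setminus\Gamma(t))}+|\Gamma(t)|_{W^{3-3/p}_p}\le M$.
\item[(B)] At each of its points, $\Gamma(t)$ is touched by a ball of radius $1/M$ contained in $\Omega_1(t)$ and by one contained in $\Omega_2(t)$.
\item[(T)] $1/M\le u(t)\le u_c-1/M$ on $\Gamma(t)$.
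\item[(S)] All eigenvalues of $T_{\Gamma(t)}$ have modulus at least $1/M$.
\end{itemize}
Theorems 5.4 and 6.3 of \cite{PSW} state that the solution is global and converges to an equilibrium if (N), (B), (T) hold, together with (S) when $\gamma\equiv0$. The proof of convergence given there uses normal hyperbolicity. It does not reach the degenerate equilibria, those at which the equilibrium energy is stationary as a function of temperature; see \cite[Remark 5.2]{PSW}. Criteria of the same type for related models are found in \cite{PSZ,PSSW,PS}. We know of no result for \eqref{stefan} that dispenses with (N) or (B).

\medskip\noindent
{\bf 3.} We replace both (N) and (B) by a \emph{uniform Lipschitz condition}.
\begin{itemize}
\item[(L)] For all $t_0\in[0,t_*)$ and $x_0\in\Gamma(t_0)$ we have $B_{1/M}(x_0)\subset\Omega$, and there is a unit vector $\xi$ such that $(\nu(t,x)|\xi)\ge1/M$ whenever $x\in\Gamma(t)\cap B_{1/M}(x_0)$ and $0\le t_0-t<1/M$.
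\end{itemize}
This says that the interface is locally a graph of bounded slope. The slope need not be small, and nothing is required of the curvature. Our results are the following.
\begin{itemize}
\item If $\gamma>0$, then (T) and (L) alone are necessary and sufficient for global existence and convergence to an equilibrium, degenerate or not (Theorem \ref{main}).
\item If $\gamma\equiv0$, the same is true of (T), (L), (S) and boundedness of $V$ (Theorem \ref{main0}). Here (T), (B), (L), (S) do not suffice (Theorem \ref{blowup}).
\item If $\gamma>0$, an explicit condition on the constitutive laws keeps the temperature positive, whatever the geometry (Proposition \ref{positive}). This gives a partial answer to a question raised in the introduction of \cite{PSW}.
\end{itemize}

\medskip\noindent
{\bf 4.} Regularity is proved by rescaling and a Liouville theorem, a scheme due to Gidas and Spruck \cite{GS}. On small scales the bulk no longer acts on the interface. What remains is a mean curvature flow coupled to diffusion on the surface, of the kind studied by Abels, B\"urger and Garcke \cite{ABG}. The bounds in (T) and (L) are critical for its scaling. The key point is that loss of area heats the surface, so that a monotone function of the temperature is a supersolution. For a bounded ancient solution this forces the temperature to be almost constant on large scales. Flatness then follows by a perturbation argument in the manner of Caffarelli \cite{Caf}.

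For convergence we show that the square root of the entropy production is integrable in time. Lemma \ref{sphere}, a known type of quantitative Alexandrov estimate \cite{KM,MPS}, reduces this to a statement about a $C^2$-function of one variable. That one degenerate direction does not prevent convergence is a principle of Hale and Raugel \cite{HR}. Bounding length by integrating the reciprocal of the least slope over the levels goes back to Kurdyka \cite{Kur}, see also \cite{BDLM}, and Lemma \ref{sard} is akin to the results on critical values in \cite{BN}.

Blow-up caused by supercooling is known for other Stefan problems \cite{She,Mei,NS}. Theorem \ref{blowup} adapts this mechanism to \eqref{stefan}, using an exponential weight as in \cite{CCP}.

Our proofs use $\kappa_\Gamma,d_\Gamma>0$ and do not cover constant surface tension. We also do not determine when the temperature stays away from $u_c$.

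\medskip
Section 2 collects basic facts. Sections 3 and 4 contain the a priori estimates, and Section 5 the estimate of the entropy production. The cases $\gamma>0$ and $\gamma\equiv0$ are completed in Sections 6 and 7.

\section{Solutions, Energy and Entropy}

\noindent
{\bf (a)} The state manifold $\cSM$ consists of the pairs $(u,\Gamma)$ with $\Gamma\in W^{3-3/p}_p$, $u\in C(\bar\Omega)\cap W^{2-2/p}_p(\Omega\setminus\Gamma)$, $0<u<u_c$, and $\partial_\nu u=0$ on $\partial\Omega$. If $\gamma\equiv0$ it is replaced by the subset $\cSM_0$ on which $\lambda(u)+\cH=0$ and $T_\Gamma$ is invertible.

By \cite[Theorems 5.3 and 6.2]{PSW}, problem \eqref{stefan} generates a local semiflow on the state manifold, and a solution always means an orbit of this semiflow. Locally in time, $u$ belongs to $W^{1,2}_p=H^1_p(L_p)\cap L_p(H^2_p)$ in each phase. The functions $u$, $L_\Gamma$, $V$ are continuous in $(t,x)$, and so is $\nabla u$ on the closure of each phase. At an equilibrium, $u$ is constant and $\Omega_1$ is a finite union of balls of equal radius with disjoint closures in $\Omega$.

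We use the following part of \cite[Theorems 5.4 and 6.3]{PSW} and their proofs.

\begin{theorem}\label{known}
Suppose {\rm (N), (B), (T)} hold, and also {\rm (S)} if $\gamma\equiv0$. Then $t_*=\infty$, the orbit is relatively compact in the state manifold, and its limit set consists of equilibria. Conversely, a global solution that converges to an equilibrium in the state manifold satisfies these conditions.
\end{theorem}

\noindent
{\bf (b)} In \cite{PSW} the bounds (T) are imposed in all of $\Omega$. This makes no difference, by the following maximum principle. If $u\le c$ holds initially in $\Omega$, and on $\Gamma(t)$ for $t\le t_1$, then for these $t$
\[
\frac{d}{dt}\int_{\Omega\setminus\Gamma}(\epsilon(u)-\epsilon(c))_+^2\,dx
=-2\int_{\{u>c\}}\kappa d|\nabla u|^2\,dx\le0 .
\]
Hence $u\le c$ in $[0,t_1]\times\Omega$. Lower bounds propagate in the same way.

\medskip\noindent
{\bf (c)} By \cite[Section 2]{PSW}, the energy $\int_\Omega\epsilon(u)+\int_\Gamma\epsilon_\Gamma(u)$ keeps a constant value ${\sf E}_0$, and the entropy $\Phi=\int_\Omega\eta(u)+\int_\Gamma\eta_\Gamma(u)$ satisfies
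\begin{equation}\label{D}
\dot\Phi=D:=\int_\Omega\frac{d}{u^2}|\nabla u|^2\,dx
+\int_\Gamma\Big(\frac{d_\Gamma}{u^2}|\nabla_\Gamma u|^2+\frac{\gamma}{u}V^2\Big)\,ds .
\end{equation}

\medskip\noindent
{\bf (d)} The Gibbs--Thomson law $\gamma V=\varphi+\sigma\cH$ gives two expressions for the heat source on the interface:
\begin{equation}\label{source}
-(l+l_\Gamma\cH-\gamma V)V=(\jump{\epsilon}+\epsilon_\Gamma\cH)V
=\frac{\gamma\epsilon_\Gamma}{\sigma}V^2-u\sigma\lambda'V .
\end{equation}
The number $\epsilon_\Gamma(s)=\sigma(s)-s\sigma'(s)$ is the value at $0$ of a tangent to the positive concave function $\sigma$, so it is nonnegative. As $\epsilon_\Gamma'=\kappa_\Gamma>0$, we have $\epsilon_\Gamma>0$ on $(0,u_c)$.

\medskip\noindent
{\bf (e)} \emph{If {\rm (B)} holds and $V$ is bounded, then {\rm (L)} holds.} Indeed, (B) keeps $\Gamma(t)$ at distance at least $1/M$ from $\partial\Omega$. The signed distance ${\sf d}(t,x)$ to $\Gamma(t)$ is uniformly Lipschitz in $t$, and $|\nabla^2{\sf d}|\le2M$ where $|{\sf d}|<1/(2M)$. Interpolation yields
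\[
|\nabla{\sf d}(t,x)-\nu(t_0,x_0)|\le C(|x-x_0|+|t-t_0|^{1/2})
\]
in a neighborhood of $(t_0,x_0)$ of fixed size. Since $\nabla{\sf d}=\nu$ on the interface, (L) holds with $\xi=\nu(t_0,x_0)$ and a larger $M$.

\section{Rescaling and Local Estimates}

Substitute $(t_0+r^2t,x_0+rx)$ for $(t,x)$, where $0<r\le1$. The bulk equation is unchanged. By \eqref{source}, the rescaled solution satisfies on its interface
\begin{equation}\label{scaled}
\begin{aligned}
\gamma V&=\sigma\cH+r\varphi,\\
\kappa_\Gamma\partial_{t,n}u-\dv_\Gamma(d_\Gamma\nabla_\Gamma u)
&=\epsilon_\Gamma\cH V+r\big(\jump{d\partial_\nu u}+\jump{\epsilon}V\big).
\end{aligned}
\end{equation}

Suppose (L) holds. Rotate so that $\xi=e_n$, and write $x=(y,x_n)$. Within the ball in (L), a vertical line can cross $\Gamma(t)$ only from $\Omega_1$ to $\Omega_2$, hence at most once. So the interface there is a graph $x_n=h(t,y)$ with $\Omega_1$ below it. By the implicit function theorem, $h$ can be continued until its graph reaches the boundary of the ball. Moreover,
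\begin{equation}\label{graph}
|\nabla h|\le M,\qquad|\partial_th|\le M|V|,\qquad|\nabla^2h|\le M^3|L_\Gamma| .
\end{equation}
With $J=(1+|\nabla h|^2)^{1/2}$ and $G=G(\nabla h)=\mathrm{Id}-J^{-2}\nabla h\otimes\nabla h$ we have
\[
V=\partial_th/J,\qquad \cH=\dv(\nabla h/J)=J^{-1}G:\nabla^2h .
\]
A function $f(t,y)$, regarded as a function on the graph, satisfies
\begin{equation}\label{ops}
\partial_{t,n}f=\partial_tf-\frac VJ(\nabla h|\nabla f),\qquad
\Delta_\Gamma f=G:\nabla^2f-\frac{\cH}J(\nabla h|\nabla f).
\end{equation}
(The transport term in $\partial_{t,n}$ is absent from \cite[Section 3]{PSW}. It is of lower order and does not affect the local theory there.)

Put $v(t,y,z)=u(t,y,z+h(t,y))$ and $\theta(t,y)=v(t,y,0)$. Then $\nabla u$ corresponds to $B\nabla v:=(\nabla_yv-\partial_zv\nabla h,\partial_zv)$, and
\begin{align}
\partial_t\epsilon(v)&=\dv(d\,B^{\sf T}B\nabla v)+\kappa\,\partial_th\,\partial_zv
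\qquad(z\ne0),\label{veq}\\
\kappa_\Gamma\partial_t\theta-d_\Gamma G:\nabla^2\theta
&=d_\Gamma'(G\nabla\theta|\nabla\theta)
+J^{-1}(\kappa_\Gamma V-d_\Gamma\cH)(\nabla h|\nabla\theta)\notag\\
&\quad+\epsilon_\Gamma\cH V+r\big(\jump{d\partial_\nu u}+\jump{\epsilon}V\big).\label{theq}
\end{align}
Let $Q_R=(-R^2,0]\times\{y\in\R^{n-1}:|y|<R\}$ and $Q_R^\pm=Q_R\times\{0<\pm z<R\}$. From now on $I$ denotes a compact subinterval of $(0,u_c)$. We use the local $L_q$- and Schauder estimates for linear equations \cite{LSU,Lie} freely.

\begin{lemma}\label{local}
Let $1<q<\infty$ and $0<\alpha<1$. Consider a rescaled solution with values in $I$. Suppose that $Z=\{(t,y,z+h(t,y)):(t,y)\in Q_2,\ |z|<2\}$ lies in its domain and meets the interface exactly in the graph of $h$, and that
\[
|\nabla h|+|\nabla^2h|\le K\ \text{ in }Q_2,\qquad
\delta:=\sup_Z|\nabla u|+\sup_{Q_2}|V|\le K .
\]
Then there is $C=C(I,K,q,\alpha)$, independent of $r$, such that
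\begin{gather*}
|\theta-\theta(0,0)|_{W^{1,2}_q(Q_1)}+|v-\theta(0,0)|_{W^{1,2}_q(Q_1^\pm)}
+|B\nabla v|_{C^{\alpha/2,\alpha}(Q_1^\pm)}\le C\delta,\\
\sup_{-1<t\le0}|\nabla^2h(t)|_{C^\alpha(\{|y|<1\})}\le C .
\end{gather*}
If $\gamma>0$, then also $|\nabla^2h|_{C^{\alpha/2,\alpha}(Q_1)}\le C$.
\end{lemma}

\begin{proof}
Let $(t,x),(s,x)\in Q_2^\pm$ and $\rho=|t-s|^{1/2}$. Test \eqref{veq} with a bump function of integral one, supported in a ball of radius $c\rho$ that lies in the same half cylinder within distance $\rho$ of $x$. The corresponding mean of $\epsilon(v)$ changes by at most $C\delta\rho$ between the times $s$ and $t$. Since $|\nabla v|\le C\delta$, this gives
\[
|v(t,x)-v(s,x)|\le C\delta|t-s|^{1/2},
\]
and the same for $\theta$. Interpolating the bounds on $\partial_th$ and $\nabla^2h$, we also get $|\nabla h(t,y)-\nabla h(s,y)|\le C|t-s|^{1/2}$. Thus the principal coefficients of \eqref{veq} and \eqref{theq} are uniformly elliptic, Lipschitz in space, and $1/2$-H\"older in time.

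The right-hand side of \eqref{theq} is bounded by $C\delta$. As the coefficients are Lipschitz in space, the weak solution $\theta$ is a strong one. The interior $L_q$-estimate bounds $\theta-\theta(0,0)$ in $W^{1,2}_q(Q_{3/2})$ by $C\delta$.

Now $v-\theta$ vanishes for $z=0$, and $(\partial_t-(d/\kappa)B^{\sf T}B:\nabla^2)(v-\theta)$ is bounded by $C\delta$ in $L_q(Q_{3/2}^\pm)$. The $L_q$-estimate at a flat Dirichlet boundary gives the bound for $v$. The bound for $B\nabla v$ follows by embedding, on taking $q$ large.

Finally, $h$ solves
\[
\gamma(\theta)\partial_th=\sigma(\theta)G:\nabla^2h+rJ\varphi(\theta),
\]
where the coefficients and the last term are bounded in $C^{\alpha/2,\alpha}$. We apply the parabolic Schauder estimate if $\gamma>0$, and the elliptic one at each time if $\gamma\equiv0$.
\end{proof}

\begin{remark}\label{away}
In a cylinder that does not meet the interface, the argument for $v$ applies to $u$ itself, with $\delta=\sup|\nabla u|\le K$. On a smaller cylinder it bounds $u-\mathrm{const}$ in $W^{1,2}_q$, and $\nabla u$ in $C^{\alpha/2,\alpha}$, by $C\delta$. For small $r$ this includes cylinders that meet the outer boundary. There one flattens the boundary by a time-independent $C^2$-chart and uses the $L_q$-estimate for the oblique derivative problem.
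\end{remark}

\section{Ancient Solutions and A Priori Bounds}

\subsection{A Liouville Theorem}
Let $P=\partial_t-A(t,y):\nabla^2$ have bounded, measurable, uniformly elliptic coefficients. We need three classical facts about functions that lie locally in $W^{1,2}_q$ for all $q<\infty$; see \cite{KS} and \cite[Chapter VII]{Lie}. The constants depend on $A$ only through its ellipticity bounds.
\begin{itemize}
\item[(K1)] For each $\beta>0$ there is $c_\beta>0$ with the following property. If $W\ge0$ and $PW\ge0$ in $Q_{2R}$, and $|\{W\ge s\}\cap Q_R|\ge\beta|Q_R|$, then $W(0,0)\ge c_\beta s$.
\item[(K2)] Bounded solutions of $Pw=0$ satisfy interior H\"older estimates. In particular, in any dimension, a bounded solution on the whole space for all $t\le0$ is constant.
\item[(K3)] For $R\le1$ we have $\sup_{Q_R}|w|\le\sup_{\partial'Q_R}|w|+C|Pw|_{L_n(Q_R)}$, where $\partial'$ denotes the parabolic boundary.
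\end{itemize}

\begin{theorem}\label{liouville}
Let $a\in C(I)$ be positive. On $(-\infty,0]\times\R^{n-1}$, let $h\in C^{1,2}$ have bounded spatial gradient, and let $\theta$ take values in $I$ and lie locally in $W^{1,2}_q$ for all $q<\infty$. Suppose that on the graph of $h$
\begin{equation}\label{limit}
V=a(\theta)\cH,\qquad
\kappa_\Gamma(\theta)\partial_{t,n}\theta-\dv_\Gamma(d_\Gamma(\theta)\nabla_\Gamma\theta)
=\epsilon_\Gamma(\theta)\cH V .
\end{equation}
Then $h$ is an affine function of $y$ alone, and $\theta$ is constant.
\end{theorem}

\begin{proof}
We may assume $h(0,0)=0$ and $|\nabla h|\le M$. The functions
\[
h_R(t,y)=h(R^2t,Ry)/R,\qquad \theta_R(t,y)=\theta(R^2t,Ry)
\]
satisfy the same hypotheses. Put $\theta_0=\inf\theta$.

\smallskip\noindent
(a) \emph{As $R\to\infty$, $\theta_R\to\theta_0$ locally in $L_1$.}
Let $P=\partial_t-(d_\Gamma/\kappa_\Gamma)G:\nabla^2$. Since $\epsilon_\Gamma a$ is positive on $I$, equation \eqref{theq} with $r=0$ gives
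\[
P\theta\ge c\cH^2-C|\cH||\nabla\theta|-C|\nabla\theta|^2\ge-C'|\nabla\theta|^2 .
\]
For large $\Lambda$ the function $W=e^{-\Lambda\theta_0}-e^{-\Lambda\theta}\geq0$ therefore satisfies
\[
PW=\Lambda e^{-\Lambda\theta}
\big(P\theta+\Lambda(d_\Gamma/\kappa_\Gamma)(G\nabla\theta|\nabla\theta)\big)\ge0,
\qquad\inf W=0 .
\]
Given $s,\beta>0$, choose $(t_1,y_1)$ with $W(t_1,y_1)<c_\beta s$. By (K1), for every $R$ the set $\{W\ge s\}$ fills less than the fraction $\beta$ of $(t_1,y_1)+Q_R$. This cylinder differs from $Q_R$ by a set of measure $o(|Q_R|)$. As $s$ and $\beta$ are arbitrary, $\theta_R\to\theta_0$ in measure on $Q_1$, and by scaling on every $Q_\rho$. The claim follows because $\theta$ is bounded.

\smallskip\noindent
(b) \emph{The mean curvature $\cH_R$ of $h_R$ tends to $0$ locally in $L_2(\{t<0\})$.}
Set $e=\epsilon_\Gamma(\theta_R)-\epsilon_\Gamma(\theta_0)$ and $w=\int_{\theta_0}^{\theta_R}d_\Gamma$. On the graph of $h_R$ we have
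\[
\partial_{t,n}e-e\cH_RV_R-\Delta_\Gamma w=\epsilon_\Gamma(\theta_0)\,a(\theta_R)\cH_R^2 .
\]
Let $\chi(t,y)$ be smooth with compact support in $\{t<0\}$. The surface transport theorem yields
\[
\epsilon_\Gamma(\theta_0)\iint a(\theta_R)\cH_R^2\chi^2\,ds\,dt
=-\iint\big(e\,\partial_{t,n}\chi^2+w\,\Delta_\Gamma\chi^2\big)\,ds\,dt .
\]
By \eqref{ops}, the integrand on the right is bounded by $C_\chi|\theta_R-\theta_0|(1+|\chi\cH_R|)$. Young's inequality gives
\[
\iint\chi^2\cH_R^2\le C_\chi\iint_{\operatorname{supp}\chi}|\theta_R-\theta_0|,
\]
which tends to $0$ by (a).

\smallskip\noindent
(c) We have $\partial_th_R=A_R:\nabla^2h_R$, where $A_R=a(\theta_R)G(\nabla h_R)$ is uniformly elliptic. \emph{Every sequence $R\to\infty$ has a subsequence along which $A_R$ converges in $L_n(Q_1)$ to a constant matrix.}

To see this, compare $h_R$ for $t\geq s$ with the barriers
\[
h_R(s,y_0)\pm M\big(\rho+\rho^{-1}(|y-y_0|^2+C(t-s))\big)
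\]
and optimize in $\rho>0$. This gives $|h_R(t,y_0)-h_R(s,y_0)|\le C|t-s|^{1/2}$. Along a subsequence, therefore, $h_R\to h_\infty$ locally uniformly. By (b), $h_\infty$ does not depend on $t$.

The field $F(\zeta)=\zeta/(1+|\zeta|^2)^{1/2}$ is strongly monotone on $\{|\zeta|\le M\}$, and $\dv F(\nabla h_R)=\cH_R$. With $g_R=h_R-h_\infty$ we obtain
\[
c\iint\chi^2|\nabla g_R|^2\le
-\iint\big(\chi^2\cH_R+(F(\nabla h_R)|\nabla\chi^2)\big)g_R
-\iint\chi^2(F(\nabla h_\infty)|\nabla g_R).
\]
The first term on the right tends to $0$ by uniform convergence, and the second by weak convergence of $\nabla g_R$. Hence $\nabla h_R\to\nabla h_\infty$ locally in measure, and $\dv F(\nabla h_\infty)=0$ weakly in $\R^{n-1}$. The difference quotients of $h_\infty$ are bounded entire solutions of uniformly elliptic equations in divergence form. They are constant by Moser's theorem \cite{Mos}. So $\nabla h_\infty$ is constant, and together with (a) this proves the claim.

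\smallskip\noindent
(d) Let $b(R)=\min_\ell\sup_{Q_1}|h_R-\ell|$, where $\ell$ runs through the affine functions of $y$. By the barrier estimate, $b$ is bounded. Consider solutions $f$ in $Q_{1/2}$, with $|f|\le1$, of constant coefficient equations having the ellipticity bounds of $A_R$. There is $C_0\geq1$ such that each of them is within $C_0\tau^2$ of such an $\ell$ on $Q_\tau$, for $\tau\le1/4$. Fix $\tau=1/(4C_0)$. We claim that
\begin{equation}\label{decay}
b(\tau R)\le b(R)/2\qquad\text{for all large }R .
\end{equation}

Suppose this fails along $R_j\to\infty$. Then $b(R_j)>0$. With minimizing $\ell_j$, the functions $f_j=(h_{R_j}-\ell_j)/b(R_j)$ satisfy $|f_j|\le1$ and $\partial_tf_j=A_{R_j}:\nabla^2f_j$ in $Q_1$. By (K2) and (c) we may assume that $f_j\to f$ uniformly on $\overline{Q}_{1/2}$, and that $A_{R_j}$ tends to a constant matrix $A_\infty$ in $L_n(Q_1)$.

Let $g$ solve $\partial_tg=A_\infty:\nabla^2g$ in $Q_{1/2}$ with $g=f$ on $\partial'Q_{1/2}$. For $\rho<1/2$,
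\[
(\partial_t-A_{R_j}:\nabla^2)(f_j-g)=(A_{R_j}-A_\infty):\nabla^2g\to0\quad\text{in }L_n(Q_\rho).
\]
By (K3), $\sup_{Q_\rho}|f-g|\le\sup_{\partial'Q_\rho}|f-g|$, and letting $\rho\to1/2$ gives $f=g$. Consequently
\[
\frac{b(\tau R_j)}{b(R_j)}=\frac1\tau\min_\ell\sup_{Q_\tau}|f_j-\ell|\le\frac14+o(1).
\]
This contradiction proves \eqref{decay}.

For large $R$ we now have $b(R)\le2^{-k}b(\tau^{-k}R)\to0$ as $k\to\infty$. Thus $h$ is affine and independent of $t$. Then $\cH=V=0$, and $\int_{\theta_0}^\theta d_\Gamma$ is a bounded solution of $Pw=0$, with $P$ as in (a). By (K2), $\theta$ is constant.
\end{proof}

\subsection{Bounds for Curvature and Temperature Gradient}

\begin{theorem}\label{apriori}
Consider a solution of \eqref{stefan} with values in $I$ that satisfies {\rm (L)} with constant $M$. If $\gamma\equiv0$, assume also $|V|\le M$. Then
\begin{equation}\label{universal}
|\nabla u(t)|_\infty+|L_{\Gamma(t)}|_\infty\le C\max\{1,t^{-1/2}\},\qquad0<t<t_*,
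\end{equation}
where $C$ depends only on $I$, $M$, $\Omega$ and the constitutive functions. Moreover, the solution satisfies {\rm (N)} and {\rm (B)}.
\end{theorem}

\begin{proof}
The function $N(t)=\max\{|\nabla u(t)|_\infty,|L_{\Gamma(t)}|_\infty\}$ is continuous on $[0,t_*)$. If \eqref{universal} fails, there are solutions $(u_j,\Gamma_j)$ and times $t_j$ such that $\min\{1,t\}^{1/2}N_j(t)$ attains its maximum over $[0,t_j]$ at $t_j$, and these maxima tend to infinity. With $r_j=1/N_j(t_j)$ we have
\[
r_j\to0,\qquad t_j/r_j^2\to\infty,\qquad r_jN_j\le2\ \text{ on }[t_j/2,t_j].
\]
Let $N_j(t_j)$ be attained at $x_j$, possibly as a one-sided value of the gradient. After rescaling by $r_j$ at time $t_j$, we have $|\nabla u_j|,|L_{\Gamma_j}|\le2$ on time intervals exhausting $(-\infty,0]$. The rescaled velocities are bounded as well: by \eqref{scaled} if $\gamma>0$, and by $Mr_j$ if $\gamma\equiv0$. Passing to a subsequence, we are in one of two cases.

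\smallskip\noindent
1. \emph{$\operatorname{dist}(x_j,\Gamma_j(t_j))/r_j$ is bounded.} Center the rescaling at a point of $\Gamma_j(t_j)$ nearest to $x_j$, and rotate the vector $\xi$ of (L) to $e_n$. The ball in (L) now has radius $1/(Mr_j)\to\infty$. By \eqref{graph}, the interface in it is the graph of a function $h_j$ with $h_j(0,0)=0$, whose domain contains any given $Q_R$ for large $j$.

Lemma \ref{local} and Remark \ref{away} apply around every point, with constants independent of $j$. By interpolation with the bound on $\partial_th_j$, the functions $\nabla^2h_j$ are equicontinuous in time as well as in space. So, along a subsequence, $h_j\to h$ locally in $C^{1,2}$. Here $\partial_th_j$ converges by \eqref{scaled} if $\gamma>0$, and tends to $0$ if $\gamma\equiv0$. Moreover, $\theta_j\to\theta$ and $v_j\to v$ locally weakly in $W^{1,2}_q$, and locally uniformly together with their gradients, up to $z=0$ from either side.

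The pair $(h,\theta)$ solves \eqref{limit} with $a=\sigma/\gamma$ if $\gamma>0$. If $\gamma\equiv0$, then $\cH=V=0$ in the limit, and we may take $a=1$. By Theorem \ref{liouville}, the limit interface is a fixed hyperplane and $\theta$ is constant.

In each of the two half spaces, $w=\int_\theta^ud_i$ is a bounded ancient solution of $\partial_tw=(d_i/\kappa_i)(u)\Delta w$ that vanishes on the boundary. Odd reflection and (K2) give $w=0$. Thus $\nabla u_j$ and $L_{\Gamma_j}$ tend to $0$ uniformly on bounded sets. But at time $0$ one of them has norm $1$ at the image of $x_j$, which stays bounded. This is a contradiction.

\smallskip\noindent
2. \emph{$\operatorname{dist}(x_j,\Gamma_j(t_j))/r_j\to\infty$.} Center the rescaling at $x_j$. As the velocities are bounded, the interfaces leave every bounded space-time region. By Remark \ref{away}, a subsequence converges to a bounded ancient solution $u$ of one of the bulk equations, with $|\nabla u(0,0)|=1$. It is defined either in $\R^n$, or in a half space with the Neumann condition. Applying (K2) to $\int^ud_i$, after even reflection in the second case, shows that $u$ is constant. This contradiction completes the proof of \eqref{universal}.

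\smallskip
Fix $t_0\in(0,t_*)$. On $[0,t_0]$, conditions (N) and (B) hold by continuity. For $t\ge t_0$, (L), \eqref{graph} and \eqref{universal} show that in balls of fixed radius $\Gamma(t)$ is a single graph with bounded gradient and Hessian. This gives (B). Lemma \ref{local} and Remark \ref{away}, used with a fixed small $r$, bound $\Gamma(t)$ in $C^{2+\alpha}$ and $u(t)$ in $C^{1+\alpha}(\overline{\Omega_i(t)})$, uniformly for $t\geq t_0$. Taking $\alpha>1-2/p$ gives (N).
\end{proof}

\section{Entropy Production near Equilibria}

We write $B_R$ and $S_R$ for a ball and a sphere of radius $R$ in $\R^n$.

\begin{lemma}\label{sphere}
Let the closed hypersurface $\Sigma$ be sufficiently $C^2$-close to a sphere whose radius lies in a given compact subset of $(0,\infty)$. Let $|B_\rho|$ be the volume enclosed by $\Sigma$. Then for all $c\in\R$
\[
\Big|c-\frac{n-1}{\rho}\Big|^2+\big||\Sigma|-|S_\rho|\big|\le C\,|\cH+c|^2_{L_2(\Sigma)} .
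\]
\end{lemma}

\begin{proof}
We may assume that $\rho=1$ and that the enclosed domain has barycenter $0$. Then $\Sigma=\{(1+f(x))x:|x|=1\}$ with $|f|_{C^2}\le\ve$. The two normalizations give $|\int f|+\sum_i|\int fx_i|\le C|f|_2^2$, where the integrals are over the unit sphere. For small $\ve$, expansion in spherical harmonics yields
\[
\int\big(|\nabla f|^2-(n-1)f^2\big)\ge c_0|f|_{H^1}^2 .
\]
Put $g=\cH+c$ and $b=c-(n-1)$. Since $\cH$ is affine in $\nabla^2f$,
\[
g=b+(\Delta+n-1)f+\mathcal R,\qquad|\mathcal R|\le C\ve(|f|+|\nabla f|).
\]
Integration gives $|b|\le C(|g|_2+\ve|f|_{H^1})$. Testing with $f$ then gives
\[
c_0|f|^2_{H^1}\le\int(b+\mathcal R-g)f\le C(|g|_2+\ve|f|_{H^1})|f|_2 .
\]
Hence $|b|+|f|_{H^1}\le C|g|_2$. Finally, $|\Sigma|-|S_1|=(n-1)\int f+O(|f|_{H^1}^2)=O(|f|_{H^1}^2)$.
\end{proof}

The next lemma takes the place of a {\L}ojasiewicz inequality.

\begin{lemma}\label{sard}
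Let $f$ be a $C^2$-function on a compact interval, and set
\[
\mu(g)=\min_x\big\{f'(x)^2+|g-f(x)|\big\},\qquad g\in\R .
\]
Then $\mu^{-1/2}$ is locally integrable on $\R$.
\end{lemma}

\begin{proof}
Fix a compact interval $Y\subset\R$. Extending $f$ to a larger compact interval can only decrease $\mu$, so we may assume $\operatorname{osc}f>2\max_Y\mu$. Let $K=\max|f''|$. The zeros of $\mu$ are the critical values of $f$, and these form a null set. By the area formula, the function
\[
k(g)=\sum_{f(x)=g,\ f'(x)\ne0}|f'(x)|^{-1}
\]
belongs to $L_1(\R)$.

Let $g\in Y$ with $\mu(g)=\ve^2>0$, and let the minimum be attained at $x_0$. Let $x_1$ be a point nearest to $x_0$ with $|f(x_1)-f(x_0)|=\ve^2$. Then $|f-f(x_0)|\le\ve^2$ between $x_0$ and $x_1$. From any $x$ in between, move towards $x_0$ until a zero of $f'$ or $x_0$ itself is reached, and call this point $x'$. As $f$ is monotone between $x$ and $x'$,
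\[
f'(x)^2\le f'(x')^2+2K|f(x)-f(x')|\le(1+4K)\ve^2 .
\]
Thus $k\ge c/\ve$ almost everywhere between $f(x_0)$ and $f(x_1)$. This is an interval of length $\ve^2$ contained in $[g-2\ve^2,g+2\ve^2]$. With the Hardy--Littlewood maximal operator $\mathcal M$ we conclude that
\[
\mu(g)^{-1/2}=1/\ve\le C\,\big(\mathcal M\sqrt k\,\big)(g)^2 .
\]
The right-hand side is integrable, because $\mathcal M$ is bounded in $L_2(\R)$.
\end{proof}

\begin{proposition}\label{length}
Under the hypotheses of Theorem \ref{known}, $\int_0^\infty D(t)^{1/2}\,dt<\infty$. If in addition $\int_0^\infty|V|_{L_1(\Gamma(t))}\,dt<\infty$, then the solution converges to an equilibrium in the state manifold.
\end{proposition}

\begin{proof}
Let $m$ be the number of components of $\Gamma(t)$. A configuration of $m$ balls of radius $R$ at constant temperature $s$ has free energy and energy
\[
\Psi(s,R)=\psi_2(s)|\Omega|-m\varphi(s)|B_R|+m\sigma(s)|S_R|,\qquad
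{\sf E}(s,R)=\Psi-s\partial_s\Psi .
\]
We have $\partial_s{\sf E}>0$ when $m|B_R|<|\Omega|$. The limit set is compact and connected, so the radii of its elements fill a compact interval. On a compact interval containing this one in its interior, the equation ${\sf E}(\vartheta(R),R)={\sf E}_0$ defines a $C^2$-function $\vartheta$. Put
\[
f(R)=\big({\sf E}_0-\Psi(\vartheta(R),R)\big)/\vartheta(R).
\]
Then $f\in C^2$. The $s$-derivative of $({\sf E}_0-\Psi)/s$ vanishes at $s=\vartheta(R)$, so
\begin{equation}\label{fprime}
f'(R)=m|S_R|\,\frac{\sigma(\vartheta(R))}{\vartheta(R)}
\Big(\lambda(\vartheta(R))-\frac{n-1}{R}\Big).
\end{equation}

Now let $t$ be large, so that the components $\Gamma_1,\dots,\Gamma_m$ of $\Gamma(t)$ are $C^2$-close to the spheres of an element of the limit set. All constants below are independent of $t$, and $D$ is bounded. Let $\bar u$ be the mean of $u(t)$ over $\Omega$. The Poincar\'e and trace inequalities, \eqref{D}, and the relation $\cH+\lambda(u)=\gamma V/\sigma$ give
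\begin{equation}\label{close}
|u-\bar u|_{L_2(\Omega)}+|u-\bar u|_{L_2(\Gamma)}+|\cH+\lambda(\bar u)|_{L_2(\Gamma)}\le CD^{1/2}.
\end{equation}
Let $|B_{\rho_i}|$ be the volume enclosed by $\Gamma_i$. Define $R=R(t)$ by $mR^n=\sum_i\rho_i^n$, so that $|\Omega_1|=m|B_R|$. For large $t$, $R$ lies in the domain of $f$.

Apply Lemma \ref{sphere} with $c=\lambda(\bar u)$. It shows that the $\rho_i$ differ from each other, and hence from $R$, by at most $CD^{1/2}$. When $\sum_i(\rho_i^n)^{(n-1)/n}$ is expanded about $R^n$, the linear terms cancel. Therefore
\begin{equation}\label{radius}
|\lambda(\bar u)-(n-1)/R|\le CD^{1/2},\qquad\big||\Gamma|-m|S_R|\big|\le CD .
\end{equation}
Conservation of energy, \eqref{close} and \eqref{radius} give $|{\sf E}(\bar u,R)-{\sf E}_0|\le CD^{1/2}$, and thus $|\bar u-\vartheta(R)|\le CD^{1/2}$. By \eqref{fprime} and \eqref{radius}, $f'(R)^2\le CD$.

Next let $s=\vartheta(R)$. The function $\epsilon_i-s\eta_i$ has value $\psi_i(s)$ and derivative $0$ at $s$. Likewise $\epsilon_\Gamma-s\eta_\Gamma$ has value $\sigma(s)$ and derivative $0$ there. Hence
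\[
{\sf E}_0-s\Phi=\int_\Omega(\epsilon-s\eta)(u)+\int_\Gamma(\epsilon_\Gamma-s\eta_\Gamma)(u)
=\Psi(s,R)+O(D),
\]
that is, $|\Phi-f(R)|\le CD$. With $\mu$ from Lemma \ref{sard}, we have shown that $\mu(\Phi(t))\le CD(t)$ for all $t$ beyond some $t_0$. Since $\Phi$ is bounded and $\dot\Phi=D\ge0$,
\[
\int_{t_0}^\infty D^{1/2}\,dt
\le C\int_{\{t>t_0:\,D>0\}}\frac{\dot\Phi}{\mu(\Phi)^{1/2}}\,dt
=C\int_{\Phi(t_0)}^{\Phi(\infty)}\frac{dg}{\mu(g)^{1/2}}<\infty .
\]

For the last assertion, note that $|\Omega_1(t_1)\triangle\Omega_1(t_2)|\le\int_{t_1}^{t_2}|V|_{L_1(\Gamma)}\,dt$. So the indicator function of $\Omega_1(t)$ converges in $L_1(\Omega)$. All elements of the limit set then consist of the same balls, of radius $R_\infty$ say, and have the same temperature $\vartheta(R_\infty)$. A relatively compact orbit with a single limit point converges.
\end{proof}

\section{The Problem with Kinetic Undercooling}

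\subsection{Global Existence and Convergence}

\begin{theorem}\label{main}
Let $p>n+2$ and $\gamma>0$ on $(0,u_c)$. For a solution of \eqref{stefan} in $\cSM$ with maximal interval $[0,t_*)$, the following are equivalent.
\begin{itemize}
\item[(i)] Conditions {\rm (T)} and {\rm (L)} hold.
\item[(ii)] $t_*=\infty$, and the solution converges in $\cSM$ to an equilibrium.
\end{itemize}
In this case \eqref{universal} holds, and $\int_0^\infty|V|_{L_2(\Gamma(t))}\,dt<\infty$.
\end{theorem}

\begin{proof}
Assume (i). By Section 2(b), $u$ takes values in a compact interval $I\subset(0,u_c)$. Theorem \ref{apriori} gives \eqref{universal}, (N) and (B), so Theorem \ref{known} applies and $t_*=\infty$. By \eqref{D} we have $|V|_{L_2(\Gamma)}\le CD^{1/2}$. Proposition \ref{length} now yields the integrability of $V$ and the convergence.

Assume (ii). Then (T) and (B) hold by Theorem \ref{known}. Hence $V=(\varphi+\sigma\cH)/\gamma$ is bounded, and (L) follows from Section 2(e).
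\end{proof}

\subsection{Positivity of the Temperature}
Minimizing the last expression in \eqref{source} over $V$ shows that the heat source is at least $-\kappa_\Gamma(u){\sf q}(u)$, where
\[
{\sf q}(s)=\frac{s^2\sigma(s)^3\lambda'(s)^2}{4\gamma(s)\kappa_\Gamma(s)\epsilon_\Gamma(s)} .
\]
This lower bound does not involve the curvature.

\begin{proposition}\label{positive}
Let $\gamma>0$, and let $w$ solve $\dot w=-{\sf q}(w)$ with $w(0)=\min u_0$. Then $u(t)\ge w(t)$ in $\Omega$ as long as both exist.

Suppose moreover that $\int_0^s d\tau/{\sf q}(\tau)=\infty$ for all small $s>0$. If $t_*<\infty$, then $u$ is bounded away from $0$ on $[0,t_*)$, and either $\limsup_{t\to t_*}\max_{\Gamma(t)}u=u_c$ or {\rm (L)} fails.
\end{proposition}

\begin{proof}
Near any point of the interface at a positive time, Lemma \ref{local} applies with small $r$. The right-hand side of \eqref{theq} is therefore H\"older continuous, and $\theta\in C^{1,2}$ by Schauder theory.

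Let $\dot w_\ve=-{\sf q}(w_\ve)-\ve$ with $w_\ve(0)=\min u_0-\ve$. Suppose that $\min_{\Gamma(t)}u$ reaches $w_\ve(t)$ for the first time at $t_1>0$, at the point $x_1$. Since $w_\ve$ decreases, Section 2(b) shows that $x_1$ minimizes $u(t_1)$ over $\Omega$. At $(t_1,x_1)$ we then have
\[
\jump{d\partial_\nu u}\ge0,\qquad\dv_\Gamma(d_\Gamma\nabla_\Gamma u)\ge0,\qquad
\partial_{t,n}u\le-{\sf q}(u)-\ve .
\]
By the first two inequalities, the last equation of \eqref{stefan} gives $\partial_{t,n}u\ge-{\sf q}(u)$. This contradicts the third. So $u\ge w_\ve$ on the interface, and by Section 2(b) in $\Omega$. As ${\sf q}\in C^1$, we may let $\ve\to0$.

Under the integral condition, $w$ stays positive for all time. The remaining assertion then follows from Theorem \ref{main}.
\end{proof}

For example, let $\sigma(s)=\sigma_0(1-s^2/u_c^2)$, and let $\varphi'$ and $1/\gamma$ be bounded near $0$. Then ${\sf q}(s)=O(s)$, and the integral condition holds.

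\section{The Problem without Kinetic Undercooling}

\subsection{Global Existence and Convergence}

\begin{theorem}\label{main0}
Let $p>n+2$ and $\gamma\equiv0$. For a solution of \eqref{stefan} in $\cSM_0$ with maximal interval $[0,t_*)$, the following are equivalent.
\begin{itemize}
\item[(i)] Conditions {\rm (T), (L), (S)} hold, and $V$ is bounded.
\item[(ii)] $t_*=\infty$, and the solution converges in $\cSM_0$ to an equilibrium.
\end{itemize}
In this case \eqref{universal} holds, and $\int_0^\infty(|\nabla u|_\infty+|V|_\infty)\,dt<\infty$.
\end{theorem}

\begin{proof}
Each of (i) and (ii) implies (N), (B), (T), (S). For (i) this follows from Section 2(b) and Theorem \ref{apriori}, and for (ii) from Theorem \ref{known}. We first show that these four conditions imply
\begin{equation}\label{Vbound}
|V(t)|_\infty\le C|\nabla u(t)|_\infty .
\end{equation}
By \cite[Sections 1 and 6]{PSW}, the velocity satisfies
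\[
T_\Gamma V=\frac{\lambda'}{\kappa_\Gamma}
\big(\dv_\Gamma(d_\Gamma\nabla_\Gamma u)+\jump{d\partial_\nu u}\big).
\]
Let $w=\int_{\bar u}^ud_\Gamma\lambda'/\kappa_\Gamma$, where $\bar u$ is the mean of $u$ over $\Omega$. Then $|w|\le C|\nabla u|_\infty$. Since $\nabla u$ is bounded, the right-hand side above equals $\Delta_\Gamma w+O(|\nabla u|_\infty)$. Hence $|T_\Gamma(V+w)|_\infty\le C|\nabla u|_\infty$. By (S), the same bound holds for $|V+w|_{L_2(\Gamma)}$. The local maximum estimate for $-\Delta_\Gamma$ with a bounded potential extends it to $|V+w|_\infty$. This proves \eqref{Vbound}.

If (ii) holds, then $V$ is bounded by \eqref{Vbound}, and Section 2(e) gives (L).

Assume (i). Then $t_*=\infty$ by Theorem \ref{known}. Let $g_j=\max_{[j,j+1]}|\nabla u|_\infty$, and for $j\ge1$ let this maximum be attained at $(t,x)$. By \eqref{Vbound}, Lemma \ref{local} or Remark \ref{away} applies near $(t,x)$, with a fixed small $r$ and with $\delta\le C(g_{j-1}+g_j)$.

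For small $\rho$, the points of the same phase that are earlier than $(t,x)$ and within parabolic distance $\rho$ of it form a set of measure at least $c\rho^{n+2}$. Averaging $\nabla u$ over this set and using $|\nabla u|_{L_1(\Omega)}\le CD^{1/2}$, we get
\[
g_j\le C\rho^\alpha(g_{j-1}+g_j)+C\rho^{-n-2}\int_{j-1}^{j+1}D^{1/2}\,dt .
\]
Choose $\rho$ with $C\rho^\alpha\le1/4$ and sum over $1\le j\le k$. By Proposition \ref{length}, the partial sums of $\sum_jg_j$ are bounded. In view of \eqref{Vbound}, $|\nabla u|_\infty+|V|_\infty$ is integrable in time. The second part of Proposition \ref{length} gives convergence.
\end{proof}

\subsection{Blow-Up of the Velocity}
In contrast to Theorem \ref{main}, regularity can be lost by itself when $\gamma\equiv0$.

\begin{theorem}\label{blowup}
Let $\gamma\equiv0$ and $\Omega=B_{R_\Omega}(0)$. Suppose that $0<R_0<R_\Omega$ and $0<\theta_1<\theta_0<u_c$ satisfy $\lambda(\theta_0)=(n-1)/R_0$, $\lambda'(\theta_0)<0$, and
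\[
0<\ell_0:=\frac{\kappa_\Gamma(\theta_0)}{|\lambda'(\theta_0)|}
\Big(\omega_\Gamma(\theta_0)-\frac{n-1}{R_0^2}\Big)
<e_0:=\epsilon_2(\theta_0)-\epsilon_2(\theta_1).
\]
Then there is a radial solution in $\cSM_0$ that satisfies {\rm (T), (B), (L), (S)}, but has $t_*<\infty$ and unbounded normal velocity.
\end{theorem}

\begin{proof}
Near $R_0$, define $\Theta(R)$ by $\lambda(\Theta(R))=(n-1)/R$ and $\Theta(R_0)=\theta_0$. Define $\ell(R)$ like $\ell_0$, with $(\Theta(R),R)$ in place of $(\theta_0,R_0)$. Fix $\ell_1\in(\ell_0,e_0)$ and $\delta>0$ such that
\[
0<R<R_\Omega,\qquad\Theta'(R)>0,\qquad0<\ell(R)\le\ell_1\qquad\text{for }|R-R_0|\le\delta .
\]
Write $\varrho=|x|$, and let $k$ be large. Take $\Gamma_0=S_{R_0}(0)$ and a continuous radial $u_0$, smooth on the closure of each phase, such that $\theta_1\le u_0\le\theta_0$ and
\[
u_0=\theta_0\ \text{ for }\varrho\le R_0,\qquad\partial_\varrho u_0(R_0+)<0,\qquad
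u_0=\theta_1\ \text{ for }\varrho\ge R_0+k^{-2}.
\]
On $S_R$ at temperature $\Theta(R)$, the least eigenvalue of $T_\Gamma$ is $\omega_\Gamma-(n-1)/R^2>0$. In particular, $(u_0,\Gamma_0)\in\cSM_0$. By uniqueness the solution is radial, with $\Gamma(t)=S_{R(t)}(0)$.

Let $[0,t_1)$ be the maximal subinterval of $[0,t_*)$ on which $|R-R_0|<\delta$. There the interface temperature is $\Theta(R)$, and by \eqref{source} the surface equation becomes
\begin{equation}\label{radial}
\ell(R)\dot R=d_1\partial_\varrho u(t,R-)-d_2\partial_\varrho u(t,R+).
\end{equation}
Thus $\dot R(0)>0$. As long as $\dot R\ge0$, the interface temperature increases, and Section 2(b) gives
\begin{equation}\label{order}
\theta_1\le u(t)\le\Theta(R(t)),\qquad\partial_\varrho u(t,R-)\ge0 .
\end{equation}
Suppose $\dot R$ had a first zero $t_2<t_1$. Since $u_0<\Theta(R(t_2))$, the strong maximum principle and Hopf's lemma in $(0,t_2]\times\Omega_2(t_2)$ would give $\partial_\varrho u(t_2,R+)<0$. This contradicts \eqref{radial}. Hence $\dot R>0$ and \eqref{order} hold on $[0,t_1)$.

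In $\Omega_2(t)$ put $U=\epsilon_2(\Theta(R))-\epsilon_2(u)$ and $W=\int_u^{\Theta(R)}d_2$. Then $0\le U\le C_1$ and $W\ge c_1U$, with $c_1,C_1>0$ independent of $k$, and
\[
\partial_tU-\Delta W=\kappa_2(\Theta(R))\Theta'(R)\dot R\ge0 .
\]
At $\varrho=R$ we have $U=W=0$, and $\partial_\varrho W\le\ell_1\dot R$ by \eqref{radial} and \eqref{order}. At $\varrho=R_\Omega$ we have $\partial_\varrho W=0$. Set
\[
\phi(\varrho)=e^{-k(\varrho-R_0)},\qquad Z(t)=k\int_{R(t)}^{R_\Omega}U\phi\,d\varrho .
\]
Two integrations by parts give
\begin{align*}
\dot Z/k&\ge-\phi(R)\,\partial_\varrho W(R)
+\int_R^{R_\Omega}\Big(k+\frac{n-1}{\varrho}\Big)\phi\,\partial_\varrho W\,d\varrho\\
&\ge-\ell_1\phi(R)\dot R+k^2\int_R^{R_\Omega}W\phi\,d\varrho .
\end{align*}
Thus $Y=Z-\ell_1\phi(R)$ satisfies $\dot Y\ge c_1k^2Z\ge c_1k^2Y$.

As $k\to\infty$ we have $Y(0)\to e_0-\ell_1=:2\beta>0$, so $Y(0)\ge\beta$ for large $k$. On the other hand, $Y\le Z\le C_1\phi(R)$. It follows that
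\[
c_1k^2t+k(R(t)-R_0)\le\log(C_1/\beta),\qquad0\le t<t_1 .
\]
For large $k$ this forces $R_0\le R\le R_0+\delta/2$. Hence $t_1=t_*$, and $t_*<\infty$. The interfaces are concentric spheres with radii in this compact interval, so (T), (B), (L), (S) hold. By Theorem \ref{main0}, $V$ is unbounded.
\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{blowup} can be met for every admissible $\sigma$ and every $R_0<R_\Omega$. Take $\psi_2(s)=-\kappa s\log s$ and $\varphi(s)=b(u_m-s)$, with constants $\kappa,b>0$. For large $b$, the equation $\lambda(\theta_0)=(n-1)/R_0$ has a solution near $u_m$, with $\lambda'(\theta_0)\sim-b/\sigma(u_m)$. Hence $\ell_0>0$. The number $\ell_0$ does not depend on $\kappa$, whereas $e_0=\kappa(\theta_0-\theta_1)$. So it suffices to take $\kappa$ large.
\end{remark}

\end{document}
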